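# Why is local search efficient on conditionally-smooth landscapes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fitness landscape is *conditionally-smooth* if its variables can be partially ordered so that each prefers its optimal value once its predecessors have theirs. Kaznatcheev and Vazquez Alferez showed that many local search algorithms are efficient on such landscapes. Their main theorem concerns $p(n)$-bypass algorithms, which never keep an improving flip waiting for more than $p(n)$ steps. We give a one-paragraph proof that these algorithms need at most $h\cdot p(n)\le n\cdot p(n)$ steps, where $h$ is the height of the order. The printed bound, which has the Hamming distance to the peak in place of $h$, is false, and ours is tight to within a factor of two. The same paragraph gives bounds for jumping rules, the Kernighan-Lin heuristic, history-based rules and random ascent. Simulated annealing takes one further calculation. Each of our bounds either matches the printed one or comes with a counterexample to it.

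## 1 Introduction

Local search on a single-peaked fitness landscape is effective, since it can stop only at the optimum. It need not be efficient: the Klee-Minty cube has one peak and an ascent through all $2^n$ assignments [8]. Kaznatcheev and Vazquez Alferez [7] identified a class of landscapes, containing this cube, on which many popular algorithms are nevertheless fast. They called these landscapes *conditionally-smooth*.

Their analysis has two parts. An induction on the Hamming distance to the peak treats the general class of *poly-bypass* algorithms. Sharper bounds for particular algorithms then use level sets, two refined in- and out-maps, a lemma on the expected time to descend a level, and further lemmas for the individual algorithms.

The underlying principle, that acyclic dependencies settle in order, is old. For Boolean networks it is Robert's theorem [10]; see Aracena et al. [3, Lemma 1] for a proof by induction along a topological sort. Nisan et al. [9] use it for best responses in games that are solvable by iterated elimination. Altisen et al. [1] use it to bound the number of *rounds* of self-stabilizing algorithms by a height, again by induction. For random ascent, quadratic bounds on decomposable and 1-nice orientations of the cube are due to Williamson Hoke [11] and to Gärtner and Thomas [5].

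Arguments of this kind follow a measure of the progress made so far, and have to show that this progress is never lost. That is where the induction in [7] fails, because an ascent can move away from the peak. So we ask: *is there a measure of progress that cannot be lost, by definition?*

## 2 Summary of Results

There is one: the set of variables that will *ever again* disagree with the peak. This set can only shrink, and a minimal element can stay in it only by being bypassed. These two observations prove the main theorem (Theorem 4).

We state the theorem in terms of rounds, a notion that we borrow from self-stabilization [4, 1]. For the deterministic algorithms, all that remains is to count steps and rounds, which can be done without looking at the partial order. We use no result of [7].

The table compares our bounds with those printed in the arXiv version of [7]. Here $m$ is the initial Hamming distance to the peak. The numbers $N$, $h$ and $w$ are the size, height and width of the set of initially free indexes (Section 3), and $\tau$ is a burn-in time (Section 5).

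| Algorithm | Printed in [7] | Proved here |
|---|---|---|
| $p(n)$-bypass | $m\cdot p(n)$ (false) | $h\cdot p(n)$ |
| AntipodalJump, JumpToBest; KernighanLin if semismooth | $h$ | same |
| RandomJump | $h(\log_2 w+2)$ | same |
| RandomAscent; $\epsilon$-shaken rules with a factor $1/\epsilon$ | $N+w(1+\log w)\binom{h-1}{2}$ (false) | $N+w(1+\ln w)\binom h2$ |
| ZadehsRule and related rules | $2\operatorname{width}(\prec)\operatorname{height}(\prec)$ (false) | $2Nh$ |
| SimulatedAnnealing | $\tau(\frac\alpha n)+n^2\frac{e^\alpha-1}{\alpha}$ (false) | $\tau(\frac{\alpha}{n^2})+n^2\frac{e^\alpha-1}{\alpha}$ |

Section 6 gives the four counterexamples. The bound $m\cdot p(n)$ does become true if $m$ counts the variables that disagree with the peak at *some* time in the run, and Theorem 4 includes that statement.

## 3 Effectiveness on conditionally-smooth landscapes

A *fitness landscape* is a function $f:\{0,1\}^n\to\mathbb Z$. An index $j$ is *improving* at $x$ if flipping $x_j$ strictly increases $f$. A *local peak* has no improving index, and an *ascent* flips one improving index per step until it reaches a local peak. A landscape is *semismooth* if its restriction to each subcube has exactly one local peak.

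Given an assignment $x^*$, call $j$ *right* at $x$ if $x_j=x^*_j$, and *wrong* otherwise.

**Definition 1 (Kaznatcheev and Vazquez Alferez [7]).** Let $\prec$ be a strict partial order on $[n]$. The landscape $f$ is *$\prec$-smooth* with optimum $x^*$ if, for every $j$ and every $x$ at which all $i\prec j$ are right,
$$f(x[j\mapsto x^*_j])>f(x[j\mapsto 1-x^*_j]).$$
It is *conditionally-smooth* if this holds for some $\prec$ and $x^*$.

In particular:

$$\text{if all } i\prec j \text{ are right, then } j \text{ is improving exactly when it is wrong.}\tag{$*$}$$

So $x^*$ is a local peak. It is the only one, because a minimal wrong index is improving. Until Section 6, we fix such an $f$ and count the steps until $x^*$ is first reached.

The *height* of a set of indexes is the size of its longest chain, and its *width* is the size of its largest antichain. Deleting all minimal elements of a nonempty set lowers its height by one.

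An index $j$ is *free* at $x$ if some $i\preceq j$ is wrong, and $F(x)$ is the set of free indexes. By $(*)$, improving indexes are free. For a start $x^0\ne x^*$, let $N$, $h$ and $w$ be the size, height and width of $F(x^0)$. In [7] these are written $|\overline{\phi^\ominus(x^0)}|$, $\text{height}_f(x^0)$ and $\text{width}_f(x^0)$.

## 4 From bypassed indexes to efficient local search

We treat ascents and jumps together.

**Definition 2.** A *climb* is a finite or infinite sequence $x^0,x^1,\dots$ in which each step flips some set of currently improving indexes. An index is *bypassed* during the time interval $[s,t]$ if it is improving at all of $x^s,\dots,x^t$ and has the same value in all of them. The interval is a *round* if no index is bypassed during it.

**Definition 3 (Kaznatcheev and Vazquez Alferez [7]).** An ascent-following algorithm is *$p(n)$-bypass* if, in its runs on any landscape, no index is improving at $p(n)+1$ consecutive assignments.[^1]

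For such an algorithm, every interval $[s,s+p(n)]$ of a run is a round.

**Theorem 4.** *Consider a climb on a $\prec$-smooth landscape, and let $U$ be the set of indexes that are wrong at some time. After $\operatorname{height}(U)$ consecutive rounds, the climb is at $x^*$. In particular, a $p(n)$-bypass algorithm finds the peak within*
$$\operatorname{height}(U)\cdot p(n)\;\le\;|U|\cdot p(n)\;\le\; n\cdot p(n)$$
*steps.*

*Proof.* Let $U_s$ be the set of indexes that are wrong at some time $\ge s$, so that $U=U_0\supseteq U_1\supseteq\cdots$. Let $j$ be minimal in $U_s$. From time $s$ on, its predecessors are right, so by $(*)$ it is improving exactly when it is wrong, and it never goes from right to wrong. Hence if $j\in U_t$ for some $t\ge s$, then $j$ is wrong and improving throughout $[s,t]$, so it is bypassed. A round $[s,t]$ therefore deletes every minimal element of $U_s$. After $\operatorname{height}(U)$ rounds, nothing is left. ∎

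The set $U_s$ depends on the future, but its minimal elements do not. Let the *border* $B(x)$ be the set of minimal wrong indexes at $x$. These are also the minimal elements of $F(x)$.

**Corollary 5.** *In a climb, each index of $B(x^s)$ is improving from time $s$ until it is flipped, and never afterwards. For $t\ge s$ we have $F(x^t)\subseteq F(x^s)$, and $F(x^t)\subseteq F(x^s)\setminus B(x^s)$ once all of $B(x^s)$ has been flipped. Finally, $U\subseteq F(x^0)$, so $\operatorname{height}(U)\le h$.*

*Proof.* Taking $t=s$ above shows that the minimal elements of $U_s$ are wrong at $x^s$. Also, $U_s$ contains every index that is wrong at $x^s$. So $U_s$ has minimal elements $B(x^s)$ and upward closure $F(x^s)$. The first claim is now part of the proof of Theorem 4, and the others follow by taking upward closures. ∎

## 5 Efficient jumping, history-based and random local search

We start with algorithms that complete a round in every step.

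- AntipodalJump flips all improving indexes.
- JumpToBest flips the subset of them that gives the highest fitness.
- KernighanLin starts from $y^0=x$ and obtains $y^k$ from $y^{k-1}$ by the best flip, uphill or not, of an index that it has not yet flipped. It then moves to the fittest of $y^1,\dots,y^n$.

**Proposition 6.** *AntipodalJump and JumpToBest take at most $h$ steps. So does KernighanLin if $f$ is also semismooth.*

*Proof.* By Theorem 4 and Corollary 5, it suffices to show that each step is a round. AntipodalJump leaves no improving index unflipped. If JumpToBest bypassed an index, then flipping that index too would give a better jump.

For KernighanLin at $x\neq x^*$, let $y^k$ be the first assignment at which no unflipped index is improving. Then $k\ge1$, and $y^0,\dots,y^k$ is a round of single improving flips. The assignment $y^k$ is a local peak of the subcube spanned by the unflipped indexes, so by semismoothness it is the unique maximum there. That subcube contains all later $y^i$, so the algorithm moves to $y^k$. ∎

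History-based rules [2] choose among *moves* $(j,b)$, meaning "set $x_j$ to $b$". A move is *available* if $x_j\neq b$ and $j$ is improving.

- ZadehsRule takes an available move that it has made least often. LeastUsedDirection does the same with one count per index.
- LeastRecentlyEntered and LeastRecentlyBasic take an available move $(j,b)$ for which $x_j$ last took, respectively last held, the value $b$ longest ago.
- LeastRecentlyConsidered scans the moves in a fixed cyclic order and makes each one that it finds available.

**Proposition 7.** *Each of these five rules takes at most $2Nh$ steps, however it breaks ties.*

*Proof.* Cut the ascent into rounds, ending each as early as possible. There are at most $h$ of them, and only the $2N$ moves on $F(x^0)$ are ever made. In a round $[s,t]$, some index is bypassed during $[s,t-1]$. So one move $\mu$ is available at every step of the round and is not made before the last step.

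The first two rules make only moves whose count is at most that of $\mu$. So the largest count grows by at most one per round, and all counts end at most $h$. Under the other three rules, a move made in the round then ranks behind $\mu$. So no move is made twice in a round. ∎

RandomJump flips each improving index independently with probability $1/2$. RandomAscent flips one uniformly random improving index. An *$\epsilon$-shaken* rule takes a RandomAscent step with probability $\epsilon$, and otherwise makes any single improving flip. Thus $\epsilon=1$ is RandomAscent itself. The two waiting-time estimates below are the standard ones, also used in [7].

**Proposition 8.** *The expected number of steps is at most $h(\log_2w+2)$ for RandomJump, and at most $\frac1\epsilon\big(N+w(1+\ln w)\binom h2\big)$ for an $\epsilon$-shaken rule.*

*Proof.* Cut the climb into epochs, each lasting until the border $B$ at its start has been flipped. By Corollary 5, there are at most $h$ epochs, and their borders are disjoint antichains in $F(x^0)$.

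For RandomJump, an epoch lasts more than $t$ steps with probability at most $\min(1,w2^{-t})$. Put $\theta=\lceil\log_2w\rceil-\log_2w\in[0,1)$. Summing over $t\ge0$ bounds the expected length of the epoch by $\log_2w+\theta+2^{1-\theta}\le\log_2w+2$.

In epoch $k$, the free indexes outside $B$ have height at most $h-k$, so there are at most $w(h-k)$ of them. While $z$ indexes of $B$ remain unflipped, a shaken step therefore flips one of them with probability at least $\epsilon z/(z+w(h-k))$. The expected length of the epoch is at most
$$\frac1\epsilon\sum_{z=1}^{|B|}\Big(1+\frac{w(h-k)}z\Big)\le\frac1\epsilon\Big(|B|+w(h-k)(1+\ln w)\Big).$$
Now sum over $k$. ∎

At time $t$, SimulatedAnnealing picks a uniformly random index and flips it if it is improving. Otherwise it flips it with probability $r_t(\Delta)$, where $\Delta$ is the loss in fitness. For $\Delta>0$, this probability is non-increasing in $t$ and in $\Delta$, and tends to $0$ as $t\to\infty$. Let $\tau(\delta)$ be the first time at which $r_t(1)\le\delta$. These runs are not climbs, so we use additive drift [6] instead.

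**Proposition 9.** *For every $\alpha>0$, SimulatedAnnealing takes at most $\tau(\alpha/n^2)+n^2(e^\alpha-1)/\alpha$ steps in expectation.*

*Proof.* Number the indexes along a linear extension of $\prec$. Let $L$ be the length of the longest prefix of right indexes, and let $q=1+\alpha/n$. Suppose that $t\ge\tau(\alpha/n^2)$ and $L<n$. Index $L+1$ is improving, so it flips with probability $1/n$. Flipping an index in the prefix loses at least $1$, so such a flip has total probability at most $\alpha/n^2$. No other flip changes $L$. The expected gain in $q^L$ is thus at least
$$\frac1n(q^{L+1}-q^L)-\frac\alpha{n^2}(q^L-1)=\frac\alpha{n^2}.$$
Stop the run at the time $T$ when it reaches the peak. Since $1\le q^L\le e^\alpha$, summing the gains gives $\frac{\alpha}{n^2}\sum_{t\ge\tau(\alpha/n^2)}\Pr\{T>t\}\le e^\alpha-1$, which implies the bound. ∎

## 6 Slower local search in conditionally-smooth landscapes

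It remains to show that the four corrections are needed. Choose Boolean functions $g_j(x_1,\dots,x_{j-1})$ that vanish on the all-zero input. With the weights that [7] uses for Matoušek's orientations, set
$$f(x)=-\sum_{j=1}^n2^{n-j}\,[x_j\ne g_j(x)].$$
Flipping $x_j$ changes no earlier term, and term $j$ outweighs all later terms together. So the flip gains fitness if $x_j\neq g_j(x)$ and loses fitness otherwise. Hence $f$ is $\prec$-smooth with optimum $0^n$ for any order in which $i\prec j$ whenever $g_j$ depends on $x_i$. We use the natural total order unless we say otherwise.

**Proposition 10.** *For $n\ge2$, an $n$-bypass algorithm can take more than $n^2/2$ steps from Hamming distance $1$. With suitable tie-breaking, ZadehsRule can take $\binom n2$ steps when $\prec$ has width $1$ and height $n$.*

*Proof.* Sweep repeatedly through $n,n-1,\dots,1$, flipping each index that is improving when reached. This algorithm is $n$-bypass on every landscape, since an index that stays improving is flipped within $n$ steps and is then not improving. On the landscapes above, a sweep replaces $x$ by $(g_1(x),\dots,g_n(x))$.

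Let $g_1=0$. For $j\ge2$, let $g_j=1$ exactly when $x_{j-1}=1$, or when $x_1=1$ and $j$ is even. The first sweep takes $10^{n-1}$ to $0101\cdots$, and each later sweep shifts the string one place to the right. Index $1$ flips once. Index $j\ge2$ is visited by $\lfloor j/2\rfloor$ isolated ones and flips twice for each. The total is $1+2\lfloor n^2/4\rfloor>n^2/2$.

Now start from $0101\cdots$ instead. Sweep $k$ flips the indexes $k+1,\dots,n$, and no other index is improving during it. Those still waiting have been flipped $k-1$ times, and the rest $k$ times. An index flipped $c$ times has made its next move $\lfloor c/2\rfloor$ times, so the sweep always takes a least-used available move. This is a run of ZadehsRule of length $\binom n2$. ∎

The first run exceeds $m\cdot p(n)=n$, and shows that Theorem 4 is tight to within a factor of two. The second exceeds the printed bound $2n$ when $n\ge6$.

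**Proposition 11.** *RandomAscent can take $10/3$ steps in expectation when $N=3$ and $h=2$, where the printed bound is $3$.*

*Proof.* Let $g_1=g_2=0$ and $g_3=x_1\vee x_2$, with only $1\prec3$ and $2\prec3$. Start from $110$. With probability $1/3$, indexes $1$ and $2$ flip first and the run has two steps. Otherwise index $3$ flips twice and the run has four steps. ∎

**Proposition 12.** *With $r_t(\Delta)=1/\ln(t+3)$, SimulatedAnnealing can take $(1-o(1))e^{n/8}$ steps in expectation, where the printed bound for $\alpha=9$ is at most $e^{n/9}+O(n^2)$.*

*Proof.* Let $g_j=x_1\vee\dots\vee x_{j-1}$ and start from $1^n$. Let $W$ count the ones, and let $M=\lfloor e^{n/8}\rfloor-3$. Up to time $M$, the acceptance probability $r$ is at least $8/n$.

Among the ones, only the first is improving. So for $1\le W\le n/4$, the count falls with probability at most $(1+rW)/n\le3r/8$, and rises with probability at least $r(n-W)/n\ge3r/4$. In this range, $2^{-W}$ does not increase in expectation. For $W>n/4$, it increases by at most $2^{-n/4}$ in a step. Stopping the run at the peak, we get
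$$\Pr\{T\le M\}\le 2^{-n}+M2^{-n/4}=o(1),$$
because $e^{1/8}<2^{1/4}$. ∎

## 7 Conclusion and Future Work

Local search is efficient on conditionally-smooth landscapes because every round removes the minimal variables among those that will ever again be wrong. The number of rounds is therefore bounded by a height, and can be large even when the start is adjacent to the peak.

We leave two side questions from [7] open. Proposition 12 uses an acceptance probability that [7] allows but that does not depend on $\Delta$. Does the printed burn-in time $\tau(\alpha/n)$ suffice for the special case $r_t(\Delta)=e^{-\Delta/K(t)}$? And is the rule LeastIterationsInBasis efficient on these landscapes? This is asserted in [7] without proof, and Proposition 7 does not cover it.

[^1]: We include the window that starts at time $0$, as the proof in [7] does. Omitting it adds one step to the bound. For randomized algorithms, [7] requires the condition only with high probability. Theorem 4 applies to each run separately and uses at most $n$ fixed windows, so its bound fails only if the condition fails on one of them.
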